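# The bordism ring of commuting involutions with isolated fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1964 Conner and Floyd introduced the bordism ring $Z_*(G)$ of actions of $G=(\mathbb Z/2)^k$ with finitely many fixed points, and computed it for $k\le2$. For every $k$, we compute the dimension of every group $Z_n(G)$ and give an explicit finite set of ring generators. Indecomposable elements occur exactly in dimensions $2,\dots,2^k-2$. We also determine the image of restriction to every subgroup, and show that $Z_*(G)$ is a ring retract of the full equivariant bordism ring.

## 1. Introduction

Let $\mathbb F=\mathbb F_2$ and $G=(\mathbb Z/2)^k$. Let $\mathfrak N_*^G$ be the unoriented bordism ring of smooth closed $G$-manifolds. The subring $Z_*(G)$ consists of the classes of manifolds with finite fixed set. The ideal $Z_*^{\rm eff}(G)\subset Z_*(G)$ is spanned by the connected such manifolds with effective action. The group $Z_k^{\rm eff}(G)$ is the bordism group $\mathfrak M_k$ of 2-torus manifolds studied by Lü [L].

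### Previous results

- Conner and Floyd [CF] showed that $Z_*(G)=\mathbb F$ for $k=1$ and $Z_*(G)=\mathbb F[\mathbb RP^2]$ for $k=2$.
- Stong [St] proved that a class is determined by its fixed point data. Tom Dieck [tD2] and Kosniowski–Stong [KS] gave a criterion for such data to be realizable. Li, Chen, Lü and Shen [LCLS] turned it into a finite parity test. Tom Dieck [tD1] determined the image of $Z_*(G)$ in $\mathfrak N_*$.
- Lü [L] proved $\dim\mathfrak M_3=13$. Lü and Tan [LT] proved his conjecture that every class in $\mathfrak M_k$ contains a small cover.
- The dimension of $Z_n^{\rm eff}(G)$ was found for $n=k$ by Chen, Lü and Tan [CLT], and for $n=k+1$ by Chen, Li and Lü [CLL]. Guan and Lü treated $(n,k)=(5,3)$; see [CLL, §1].
- Mukherjee and Sankaran [MS] studied indecomposable elements. Basu, Mukherjee and Sarkar [BMS] constructed some in dimensions up to $2^k-5$.

The ring structure for $k\ge3$ is listed as open in [CLL, LCLS].

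### New results

Write ${k\brack r}$ for the number of $r$-dimensional subspaces of $\mathbb F^k$.

**Theorem A.** For every $k$, the series $P_k(t)=\sum_n\dim Z_n(G)\,t^n$ is
$$P_k(t)=\sum_{r=0}^k(-1)^r{k\brack r}\Big(\frac t{1-t}\Big)^r\prod_{\substack{1\le i<2^r\\ i\ne 2^j-1}}\frac1{1-t^i}\ \prod_{i=1}^{2^r}\frac1{(1-t^i)^{2^{k-r}-1}}.$$
The corresponding series for $Z_*^{\rm eff}(G)$ is $\sum_{j=0}^k(-1)^{k-j}2^{\binom{k-j}2}{k\brack j}P_j(t)$.

For example,
$$P_3=1+7t^2+13t^3+39t^4+77t^5+169t^6+307t^7+564t^8+\cdots.$$
The first values of $\dim Z_n^{\rm eff}(G)$ are as follows.

| | $n=3$ | $n=4$ | $n=5$ | $n=6$ |
|---|---|---|---|---|
| $k=3$ | 13 | 32 | 77 | 162 |
| $k=4$ | 0 | 511 | 3177 | 13561 |
| $k=5$ | 0 | 0 | 61193 | 719164 |

The entries 13, 32, 3177 and 719164 agree with [L, LCLS, CLL].

To describe the ring, put $A=\operatorname{Hom}(G,\mathbb F)$ and $A^\times=A\setminus\{0\}$. The sum of the tangent representations at the fixed points embeds $Z=Z_*(G)$ in the polynomial ring
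$$R=\mathbb F[y_\sigma:\sigma\in A^\times],\qquad \deg y_\sigma=1.$$
A plane $L=\langle\sigma,\tau\rangle\subset A$ gives the projective plane $\mathbb RP(1\oplus\sigma\oplus\tau)$, with class
$$q_L=q(\sigma,\tau)=y_\sigma y_\tau+y_\sigma y_{\sigma+\tau}+y_\tau y_{\sigma+\tau}.$$
Let $Q_\sigma=\sum_{L\ni\sigma}q_L$.

Given a splitting $A=\langle\rho\rangle\oplus A'$, let $p:A\to A'$ be the projection. We will show that $Z$ lies in the subring generated by the $y_\sigma$ and $q(\rho,\sigma)$ with $\sigma\ne0,\rho$, and that
$$\pi_\rho(y_\sigma)=y_{p\sigma},\qquad \pi_\rho(q(\rho,\sigma))=Q_{p\sigma}\tag{1}$$
defines an endomorphism of this subring. Put
$$\Gamma_\rho(x)=y_\rho\,(x+\pi_\rho x).$$

Fix a basis $e_1,\dots,e_k$ of $A$. Let the *block* $C_j$ be the set of vectors whose last nonzero coordinate is the $j$-th. For $\rho\in C_j$ take $A'=\langle e_i:i\ne j\rangle$.

**Theorem B.** Let $k\ge2$. The operators $\Gamma_\rho$ preserve $Z_*(G)$, and the ring $Z_*(G)$ is generated by the elements
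$$\Gamma_{\rho_1}^{m_1}\cdots\Gamma_{\rho_k}^{m_k}(q_L),\qquad \rho_j\in C_j,\quad m_1+\dots+m_k\le2^k-4.$$
It has indecomposable elements of dimension $n$ if and only if $2\le n\le2^k-2$. For $k\ge3$ it is a finitely generated normal domain of Krull dimension $2^k-1$.

In particular $Z_*^{\rm eff}(G)$ is finitely generated as an ideal. Guan and Lü showed that, as a ring without unit, it is not finitely generated; see [CLL, §1] and [LCLS, §1].

For a subgroup $K\subset G$, the fixed point data of $K$-manifolds lie in the polynomial ring
$$\mathfrak F^K=\mathfrak N_*[\beta_{\sigma,i}],\qquad \beta_{\sigma,i}=[\mathbb RP^{i-1},\eta\otimes\sigma].$$
Here $\sigma$ runs over the nontrivial characters of $K$, $i\ge1$, and $\eta$ is the tautological line bundle [CF]. The degree of $\beta_{\sigma,i}$ is $i$.

**Theorem C.**

1. Let $K\subset G$ have index $2^r$. A class in $\mathfrak N_*^K$ is the restriction of a class in $Z_*(G)$ if and only if its fixed point data lie in the subring of $\mathfrak F^K$ generated by the $\mathfrak N_i$ with $i<2^r$ and the $\beta_{\sigma,i}$ with $i\le2^r$.
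2. There is a graded ring homomorphism $\mathfrak N_*^G\to Z_*(G)$ that is the identity on $Z_*(G)$.

The case $K=1$ of part 1 is tom Dieck's theorem [tD1].

### Method

For the full ring $\mathfrak N^G_*$, restriction to a subgroup is split by inflation. This is the basis of the usual inductive arguments; see [HS] for a systematic treatment. Restricting and then inflating destroys the finiteness of the fixed set. Our main construction (§3) repairs this by a Hermite interpolation. The operator $\Gamma_\rho$ is the resulting modification of the Conner–Floyd $\Gamma$-construction.

Theorems A and C are proved in §4. The generators are found in §5, and their degrees are bounded in §6.

## 2. Characteristic numbers

Let $\Lambda=\mathbb F[c_1,c_2,\dots]$ and
$$g(u)=u^{-1}+c_1+c_2u+c_3u^2+\cdots.$$
Write $\mathbb F[A]=H^*(BG;\mathbb F)$ for the symmetric algebra on $A$. Let $S=S(A)=\Lambda[[A]]$ be the power series ring on a basis of $A$. We give $c_i$ degree $i$, and we give $u$ and the elements of $A$ degree $-1$.

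Each $\rho\in A^\times$ is a prime element of $S$, with valuation $v_\rho$. For a subspace $B\subset A$ put
$$S_B=S[\sigma^{-1}:\sigma\notin B].$$
Then $S_\rho:=S_{\langle\rho\rangle}$ equals $\{x\in S_0:v_\rho(x)\ge0\}$, and $S=\bigcap_\rho S_\rho$. Reduction modulo the ideal $(B)$ is a homomorphism
$$\operatorname{res}_B:S_B\to S(A/B)_0.$$

Let $M$ be a closed $G$-manifold with equivariant Stiefel–Whitney roots $u_i$. Define $\chi(M)\in S$ to be the equivariant integral of $\prod_i u_ig(u_i)$ over $M$. Its coefficients are the equivariant Stiefel–Whitney numbers. We use the following classical facts [CF, St, tD2, KS].

- **(F1)** The map $\chi:\mathfrak N^G_*\to S$ is an injective ring homomorphism. It turns restriction to the annihilator of $B$ into $\operatorname{res}_B$.
- **(F2)** (Localization.) The map $\chi$ is the fixed point map $\mathfrak N_*^G\to\mathfrak F^G$ followed by a homomorphism $\mathfrak F^G\to S_0$. The latter extends Thom's embedding $\mathfrak N_*\subset\Lambda$, and sends $\beta_{\sigma,i}$ to the coefficient of $u^{i-1}$ in $(ug(u))^ig(\sigma+u)$. In particular it sends $y_\sigma=\beta_{\sigma,1}$ to $g(\sigma)$.
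- **(F3)** (Integrality.) A polynomial in the $y_\sigma$ belongs to $Z$ if and only if its image in $S_0$ lies in $S$.

Write $g(\sigma+u)=\sum_{j\ge0}g_j(\sigma)u^j$, so that $g_0=g$ and $g_1=g'$.

**Lemma 2.1.** The elements $g_j(\sigma)$, for $\sigma\in A^\times$ and $j\ge0$, are algebraically independent over $\Lambda$. The map $\mathfrak F^G\to S_0$ is injective.

*Proof.* A relation involves only $c_1,\dots,c_m$ and the $g_j(\sigma)$ with $j<m$, for some $m$. Set $c_i=0$ for $i>2^km$. Then $g(u)-u^{-1}$ becomes the general polynomial of degree less than $2^km$. By Hermite interpolation over the fraction field $\mathbb F(A)$, its first $m$ Taylor coefficients at the $2^k$ points of $A$ are independent linear forms in the $c_i$. So the relation is trivial.

The image of $\beta_{\sigma,i}$ is $g_{i-1}(\sigma)$ plus a $\Lambda$-linear combination of the $g_j(\sigma)$ with $j<i-1$. This gives the second statement. ∎

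We identify all these rings with their images in $S_0$. Thus
$$y_\sigma=g(\sigma),\qquad v_\sigma(y_\sigma)=-1,\qquad Z=R\cap S.$$

Fix $\rho\in A^\times$. For $\sigma\ne0,\rho$ put $d_\sigma=y_\rho(y_\sigma+y_{\sigma+\rho})$. Since $\rho y_\rho\equiv1 \pmod\rho$, we have
$$d_\sigma\equiv g'(\sigma),\qquad q(\rho,\sigma)=d_\sigma+y_\sigma y_{\sigma+\rho}\equiv g'(\sigma)+g(\sigma)^2\pmod\rho.\tag{2}$$

**Lemma 2.2.** The ring $R_\rho=R\cap S_\rho$ is generated by the $y_\sigma$ and $q(\rho,\sigma)$ with $\sigma\ne0,\rho$.

*Proof.* Choose a complement $A'$ of $\rho$. The monomials
$$y_\rho^{a}\prod_{\sigma\in A'^\times}y_\sigma^{a_\sigma}(y_\sigma+y_{\sigma+\rho})^{b_\sigma}=y_\rho^{\,a-\sum b_\sigma}\prod_{\sigma\in A'^\times} y_\sigma^{a_\sigma}d_\sigma^{b_\sigma}$$
form a basis of $R$. By (2) and Lemma 2.1, the reductions modulo $\rho$ of the $y_\sigma$ and $d_\sigma$, for $\sigma\in A'^\times$, are algebraically independent. Hence a sum of distinct basis monomials has $v_\rho\ge0$ exactly when each of them has $a\le\sum b_\sigma$. These monomials lie in the stated subring. ∎

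## 3. A substitute for inflation

In characteristic 2,
$$z(u):=g'(u)+g(u)^2=\sum_{i\ge0}(c_{2i+2}+c_{i+1}^2)u^{2i}$$
is a power series in $u^2$. For $\sigma\in A^\times$ put $\zeta_\sigma=z(\sigma)+Q_\sigma\in S$.

**Lemma 3.1.** For distinct $\sigma,\tau\in A^\times$,
$$\zeta_\sigma\equiv0\pmod\tau,\qquad \zeta_\sigma\equiv\zeta_{\sigma+\tau}\pmod{\tau^2}.$$

*Proof.* By (F1) for a group of rank two, $q(\cdot,\cdot)$ is a power series in two variables over $\Lambda$.

Let $w$ run over representatives of the nonzero elements of $A/\langle\sigma,\tau\rangle$. The planes containing $\sigma$ are $\langle\sigma,\tau\rangle$ and the pairs $\langle\sigma,w\rangle$, $\langle\sigma,w+\tau\rangle$. The two terms of each pair cancel modulo $\tau$. By (2), $Q_\sigma\equiv q(\tau,\sigma)\equiv z(\sigma)\pmod\tau$. This is the first congruence.

For the second, we have $z(\sigma)\equiv z(\sigma+\tau)\pmod{\tau^2}$, and
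$$Q_\sigma+Q_{\sigma+\tau}=\sum_w\big[q(\sigma,w)+q(\sigma,w+\tau)+q(\sigma+\tau,w)+q(\sigma+\tau,w+\tau)\big].$$
Each bracket is a mixed second difference of a power series, so it is divisible by $\tau^2$. ∎

**Proposition 3.2.** There is a degree-preserving continuous ring endomorphism $\Theta$ of $S$ that fixes $A$ pointwise and whose extension to $S_0$ satisfies
$$\Theta(g(\sigma))=g(\sigma),\qquad \Theta(g'(\sigma))=y_\sigma^2+Q_\sigma\qquad(\sigma\in A^\times).$$

*Proof.* Let $\omega(u)=\prod_{\sigma\in A^\times}(u+\sigma)$ and $\Delta=\omega(0)$. Then $\omega'(\sigma)=\Delta/\sigma$. Define polynomials in $u$ by
$$\omega_\sigma(u)=\frac{\sigma^2\omega(u)^2}{u+\sigma},\qquad h(u)=\Delta^{-2}\sum_{\sigma\in A^\times}\zeta_\sigma\,\omega_\sigma(u).$$
Then $h$ is homogeneous of degree 1, and for every $\sigma\in A^\times$,
$$h(\sigma)=0,\qquad h'(\sigma)=\zeta_\sigma.$$

We claim that $h$ has coefficients in $S$. Fix $\tau\in A^\times$. Since $v_\tau(\Delta^2)=2$, we must show that $\tau^2$ divides the sum defining $h$. It divides the term with $\sigma=\tau$. The other terms occur in pairs:
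$$\zeta_\sigma\omega_\sigma+\zeta_{\sigma+\tau}\omega_{\sigma+\tau}=(\zeta_\sigma+\zeta_{\sigma+\tau})\,\omega_\sigma+\zeta_{\sigma+\tau}\,(\omega_\sigma+\omega_{\sigma+\tau}).$$
Since $\omega_\sigma\equiv\omega_{\sigma+\tau}\pmod\tau$, Lemma 3.1 shows that $\tau^2$ divides each pair. This proves the claim.

We can therefore write $g+h=u^{-1}+\tilde c_1+\tilde c_2u+\cdots$ with $\tilde c_i\in S$. Define $\Theta(c_i)=\tilde c_i$. Then $\Theta(g(\sigma))=g(\sigma)+h(\sigma)$ and $\Theta(g'(\sigma))=g'(\sigma)+h'(\sigma)$, as required. ∎

Given $A=\langle\rho\rangle\oplus A'$, the projection $p$ induces a $\Lambda$-algebra endomorphism $p_*$ of $S_\rho$. Define
$$\pi_\rho=\Theta\circ p_*:S_\rho\to S_\rho.$$

**Proposition 3.3.** The map $\pi_\rho$ satisfies (1) and kills $\rho S_\rho$. For $x\in R_\rho$ we have $\pi_\rho x\equiv x\pmod\rho$. Both $\pi_\rho$ and $\Gamma_\rho$ preserve $Z$.

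*Proof.* By construction $\pi_\rho(\rho)=0$ and $\pi_\rho(y_\sigma)=y_{p\sigma}$. By (2),
$$\pi_\rho(q(\rho,\sigma))=\Theta(z(p\sigma))=Q_{p\sigma}.$$
By Lemma 3.1 and (2), $Q_{p\sigma}\equiv z(p\sigma)\equiv q(\rho,\sigma)\pmod\rho$. Lemma 2.2 now shows that $\pi_\rho$ preserves $R_\rho$ and is the identity on it modulo $\rho$.

Since $\pi_\rho$ also preserves $S$, it preserves $Z$. For $x\in Z$, the element $x+\pi_\rho x$ lies in $R\cap\rho S$. Hence $\Gamma_\rho x\in R\cap S=Z$. ∎

These operators pass to subgroups. For $B\subset A$ put
$$Z^B=\operatorname{res}_B(Z)\subset S(A/B),\qquad \Phi^B=Z^B[y_\sigma:\sigma\in(A/B)^\times].$$
Thus $Z^0=Z$ and $\Phi^0=R$. The ring $Z^B$ contains $q_L$ for every plane $L\subset A/B$.

Lift a splitting $A/B=\langle\rho\rangle\oplus A'$ to a splitting of $A$ whose second summand contains $B$. The associated operator preserves $S_{B+\rho}$ and the ideal $(B)$, because $\Theta$ fixes $A$. So it descends to an endomorphism $\pi_\rho$ of $S(A/B)_\rho$. Proposition 3.3 gives the following.

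**Corollary 3.4.** The operators $\pi_\rho$ and $\Gamma_\rho=y_\rho(1+\pi_\rho)$ preserve $Z^B$, and $\pi_\rho(y_\sigma)=y_{p\sigma}$. On $Z^B[y_\sigma:\sigma\ne\rho]$ we have $\pi_\rho x\equiv x\pmod\rho$, and $\pi_\rho$ has the same kernel as $\operatorname{res}_\rho$. ∎

## 4. Proofs of Theorems A and C

### Removing poles

Fix $B$ and a basis $e_1,\dots,e_s$ of $A/B$. Put $A_j=\langle e_1,\dots,e_j\rangle$ and $C_j=A_j\setminus A_{j-1}$. Order $(A/B)^\times$ linearly so that $C_1<C_2<\dots<C_s$. For $\rho\in C_j$ use the complement $\langle e_i:i\ne j\rangle$. Then
$$p\{\sigma:\sigma<\rho\}=A_{j-1}^\times\subset\{\sigma:\sigma<\rho\}.\tag{3}$$
Write $Z_{<\rho}=Z^B[y_\sigma:\sigma<\rho]$ and $Z_{\le\rho}=Z_{<\rho}[y_\rho]$.

**Lemma 4.1.** The operators $\pi_\rho$ and $\Gamma_\rho$ preserve $Z_{<\rho}$, and
$$Z_{\le\rho}=Z_{<\rho}\oplus\bigoplus_{m\ge1}y_\rho^m\,\pi_\rho(Z_{<\rho}).\tag{4}$$
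The projection $\Pi_\rho$ onto the first summand satisfies $\Pi_\rho(y_\rho^mx)=\Gamma_\rho^m x$ for $x\in Z_{<\rho}$. Moreover,
$$\Phi^B\cap S(A/B)=Z^B.$$

*Proof.* By (3), $\pi_\rho$ preserves $Z_{<\rho}$. There is a Leibniz rule
$$\Gamma_\rho(xx')=\Gamma_\rho(x)\,x'+\pi_\rho(x)\,\Gamma_\rho(x').\tag{5}$$
For $\sigma\in A_{j-1}^\times$ we have $\Gamma_\rho y_\sigma=0$. For $\sigma\in C_j$ with $\sigma<\rho$ we have
$$\Gamma_\rho y_\sigma=q(\rho,\sigma)+y_\sigma y_{\sigma+\rho}\in Z_{<\rho}.$$
So $\Gamma_\rho$ preserves $Z_{<\rho}$.

Iterating the identity
$$y_\rho^mx=y_\rho^m\,\pi_\rho x+y_\rho^{m-1}\,\Gamma_\rho x$$
shows that the summands in (4) span. By Corollary 3.4, every nonzero element of $\pi_\rho(Z_{<\rho})$ has $v_\rho=0$. So the nonzero elements of the $m$-th summand have $v_\rho=-m$, and the sum is direct. The same identity gives the formula for $\Pi_\rho$.

It also follows that an element of $Z_{\le\rho}$ with $v_\rho\ge0$ lies in $Z_{<\rho}$. Applying this to each $\rho$ in decreasing order gives the last statement. ∎

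### The rings $\Phi^B$

Recall that $\mathfrak N_*$ is a polynomial ring with one generator in each degree $i\ne2^j-1$. The next proof compares transcendence degrees. Arguments of this kind are standard for fixed point bounds; compare [tD1, Ha].

**Proposition 4.2.** Let $\dim B=r$, and let $K\subset G$ be the annihilator of $B$. Then $\Phi^B$ is the subring $\Psi\subset\mathfrak F^K$ generated by the $\mathfrak N_i$ with $i<2^r$ and the $\beta_{\sigma,i}$ with $i\le2^r$.

*Proof.* For a subset $V\subset A$, let $\mathbb RP(V)$ be the projective space of the sum of the characters in $V$. It has finite $G$-fixed set.

For $V\subset V'\subset B$, consider $\mathbb RP(V)$ and the Milnor hypersurface $\{\ell\perp\ell'\}\subset\mathbb RP(V)\times\mathbb RP(V')$. These manifolds have finite $G$-fixed set and trivial $K$-action. They include polynomial generators of $\mathfrak N_*$ in all degrees $i<2^r$ with $i\ne2^j-1$.

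If $V\subset B$ has $i$ elements and $\sigma\notin B$, then the $K$-fixed point data of $\mathbb RP(V\cup\{\sigma\})$ are $\beta_{\bar\sigma,i}+y_{\bar\sigma}^i$. Therefore $\Psi\subset\Phi^B\subset\mathfrak F^K$.

The ring $\Psi$ is generated by
$$(2^r-1-r)+2^r(2^{k-r}-1)=2^k-1-r$$
members of a set of polynomial generators of $\mathfrak F^K$. Thus it is algebraically closed in $\mathfrak F^K$. It suffices to prove that $\operatorname{trdeg}\Phi^B\le2^k-1-r$.

This holds for $B=0$. In general, $\Phi^{B+\rho}$ is the image of $Z^B[y_\sigma:\sigma\ne\rho]$ under $\operatorname{res}_\rho$. Suppose that elements $x_1,\dots,x_m$ of the latter ring have algebraically independent images. Then $y_\rho,x_1,\dots,x_m$ are algebraically independent, as one sees by applying $v_\rho$ to a relation. Hence $\operatorname{trdeg}\Phi^{B+\rho}\le\operatorname{trdeg}\Phi^B-1$, and induction on $r$ finishes the proof. ∎

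### Proof of Theorem A

Fix $k$ and put $\lambda=t/(1-t)$. Let $a(s,j)$ be the Poincaré series of $Z^B[y_\sigma:\sigma\in A_j^\times]$, where $\dim A/B=s$. By $GL(A)$-symmetry it depends only on $s$ and $j$.

For $\rho\in C_j$, Corollary 3.4 gives
$$\pi_\rho(Z_{<\rho})\cong\operatorname{res}_\rho(Z_{<\rho})=Z^{B+\rho}[y_\sigma:\sigma\in(A_j/\rho)^\times].$$
This ring has series $a(s-1,j-1)$. Applying (4) to the $2^{j-1}$ elements of $C_j$, we obtain
$$a(s,j)=a(s,j-1)+2^{j-1}\lambda\,a(s-1,j-1).$$
The Gaussian binomial theorem $\prod_{j=1}^{s}(1+2^{j-1}X)=\sum_i2^{\binom i2}{s\brack i}X^i$ now gives
$$a(s,s)=\sum_{i=0}^s2^{\binom i2}{s\brack i}\lambda^i\,a(s-i,0).$$
Since $\sum_i(-1)^i2^{\binom i2}{n\brack i}=0$ for $n>0$, this inverts to
$$a(k,0)=\sum_{r=0}^k(-\lambda)^r{k\brack r}\,a(k-r,k-r).$$
Here $a(k,0)=P_k$. The series $a(k-r,k-r)$ is that of $\Phi^B$ for $\dim B=r$, and Proposition 4.2 identifies it with the product in Theorem A.

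For the effective case, recall that a $G$-manifold without fixed points bounds. On a connected component with a fixed point, the kernel of the action equals the kernel of the tangent representation at any fixed point. Hence $Z_*(G)=\bigoplus_{K\subset G}Z_*^{\rm eff}(G/K)$. The sum is direct because different summands involve different monomials of $R$. Möbius inversion gives the second formula. ∎

### Proof of Theorem C

Part 1 follows from $Z^B=\Phi^B\cap S(A/B)$, Proposition 4.2 and the inclusion $\mathfrak N_*^K\subset S(A/B)$.

For part 2, let $G_r=G\times(\mathbb Z/2)^r$. Let $Z^{(r)}\subset\mathfrak N_*^G$ be the image of $Z_*(G_r)$ under restriction. By part 1, the rings $Z=Z^{(0)}\subset Z^{(1)}\subset\cdots$ exhaust $\mathfrak N_*^G$.

Let $\Theta_r$ be the endomorphism of Proposition 3.2 for $G_r$. It fixes $Z_*(G_r)$ pointwise. By Lemma 2.2 and (2), the restriction to $G_r$ of an element of $Z_*(G_{r+1})$ is a polynomial in the $g(\sigma)$ and $g'(\sigma)$. So $\Theta_r$ maps it to a polynomial in the $y_\sigma$ without poles, that is, into $Z_*(G_r)$.

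Since $\Theta_r$ fixes all characters, it descends to $S(A)$. There it gives a ring retraction $Z^{(r+1)}\to Z^{(r)}$. The composites $Z^{(r)}\to Z$ are compatible and define the required map. ∎

## 5. Generators

From now on we apply Lemma 4.1 with $B=0$. Setting all $c_i=0$ defines a homomorphism
$$\varepsilon:R\to\mathbb F(A),\qquad y_\sigma\mapsto1/\sigma.$$
Let $J$ be its kernel. Its image $O=O(A)$ is the Orlik–Terao algebra of $A^\times$. Call a monomial *standard* if it has the form $y_{\rho_1}^{m_1}\cdots y_{\rho_k}^{m_k}$ with $\rho_j\in C_j$.

Let $Z_+$ be the ideal of elements of positive degree in $Z$. The statements about $O$ in the next lemma are well known; see [PS].

**Lemma 5.1.** The $q_L$ form a Gröbner basis of $J$, and $J=Z_+R$. The standard monomials form a basis of $O$. The ring $O$ is Koszul and Cohen–Macaulay of dimension $k$. For $k\ge1$, its local cohomology $H^k_{\mathfrak m}(O)$ at the irrelevant ideal lies in negative degrees.

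*Proof.* We have $\varepsilon(Z_+)=0$, because $\mathbb F[A]$ is zero in positive degrees. In particular $q_L\in J$.

If $\sigma\ne\tau$ lie in the same block, then $\sigma+\tau$ lies in a lower block. So $q(\sigma,\tau)$ has lexicographic leading term $y_\sigma y_\tau$. The monomials divisible by no such term are the standard ones. Their images in $O$ are linearly independent, by partial fractions in the variable $e_k$ and induction on $k$. This proves the first two sentences.

A quadratic Gröbner basis implies Koszulness. The quotient by the initial ideal is a tensor product of $k$ reduced rings of dimension one, so $O$ is Cohen–Macaulay. Its Hilbert series is
$$\prod_{j=1}^k\frac{1+(2^{j-1}-1)t}{1-t}.$$
This rational function has degree $-1$, which is therefore the top degree of $H^k_{\mathfrak m}(O)$. ∎

**Proposition 5.2.** We have $Z\cap J^2=Z_+^2$. The space $Z_+/Z_+^2$ is spanned by the elements $\Gamma_{\rho_1}^{m_1}\cdots\Gamma_{\rho_k}^{m_k}(q_L)$ with $\rho_j\in C_j$ and $m_j\ge0$.

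*Proof.* Apply the projections $\Pi_\rho$ of Lemma 4.1 in decreasing order of $\rho$. This gives a graded linear retraction $\Pi:R\to Z$.

By (5), $\Gamma_\rho$ preserves $Z_+^2$ and $Z_+^2Z_{<\rho}$. Hence $\Pi_\rho(Z_+^2Z_{\le\rho})\subset Z_+^2Z_{<\rho}$. Since $J^2=Z_+^2R$, it follows that $\Pi(J^2)\subset Z_+^2$. This proves the first statement.

By Lemma 5.1, each $x\in Z_+$ is congruent modulo $J^2$ to a sum of terms $q_L\,y_{\rho_1}^{m_1}\cdots y_{\rho_k}^{m_k}$. For $\rho\in C_j$, the operator $\Gamma_\rho$ commutes with multiplication by $y_\sigma$ whenever $\sigma\in A_{j-1}^\times$. Therefore
$$\Pi(q_L\,y_{\rho_1}^{m_1}\cdots y_{\rho_k}^{m_k})=\Gamma_{\rho_1}^{m_1}\cdots\Gamma_{\rho_k}^{m_k}(q_L).$$
Since $\Pi x=x$, the second statement follows. ∎

The following bound is proved in §6.

**Proposition 5.3.** If $k\ge2$, $x\in Z_n$ and $n\ge2^k-1$, then $x\in J^2$.

### Proof of Theorem B

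Propositions 3.3, 5.2 and 5.3 give the generators.

The manifold $\mathbb RP(A^\times)=\mathbb RP^{2^k-2}$ is indecomposable in $\mathfrak N_*$, hence also in $Z$. The $\Gamma_\rho$ act on $Z_+/Z_+^2$. By Proposition 5.2, for $n\ge2$ the degree $n+1$ part of this space is spanned by the images of its degree $n$ part. So it is nonzero in every degree from $2$ to $2^k-2$.

The domain $Z$ is normal, being the intersection of $R$ with valuation rings. If $k\ge3$, extend any $\rho\in A^\times$ to an independent triple $\rho,\sigma,\tau$. The nonzero element $x=q(\sigma,\tau)+q(\sigma,\tau+\rho)$ is divisible by $\rho$, so both $x$ and $y_\rho x$ lie in $Z$. Thus $Z$ and $R$ have the same fraction field, and $\dim Z=2^k-1$. ∎

## 6. The degree bound

We prove Proposition 5.3. We first show that $x$ defines a global section of a sheaf on a compactification of $\operatorname{Spec}O$. We then bound the degrees of all such sections.

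For a scheme $X$ of finite type over $\mathbb F$, let $\mathbb L_X$ be its cotangent complex [I], and put $\mathcal T_i(X)=H_i(\mathbb L_X)$. We use three standard properties.

- Sections of $\mathcal T_i$ pull back along morphisms.
- For $i\ge1$, the sheaf $\mathcal T_i(X\times\mathbb A^r)$ is the pullback of $\mathcal T_i(X)$.
- If $P$ is a polynomial ring, or a localization of one, then $\mathcal T_1(P/I)$ is the kernel of $d:I/I^2\to\Omega_P\otimes P/I$.

### Step 1. The element $x$ defines a class in $\mathcal T_1(O)$

Put $N=2^k-1$ and $\gamma_\sigma=\varepsilon(\partial x/\partial y_\sigma)$. The coefficient of the monomial $c_i$ in $x\in S$ is
$$\sum_{\sigma\in A^\times}\gamma_\sigma\,\sigma^{i-1}.$$
It is an element of $\mathbb F[A]$ of degree $n-i$, so it vanishes for $i<n$. If $i=n=N$, it is the characteristic number $s_N$ of the underlying manifold. This number vanishes by Thom's theorem, since $N=2^k-1$.

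The sums therefore vanish for $1\le i\le N$. The Vandermonde determinant gives $\gamma_\sigma=0$ for all $\sigma$. So $x$ defines a class $[x]\in\mathcal T_1(O)\subset J/J^2$ of degree $n$. We must show that $[x]=0$.

### Step 2. A compactification

Let $Y=Y(A)$ be the closure of $\operatorname{Spec}\mathbb F[A]$ in $(\mathbb P^1)^{A^\times}$, embedded by the coordinates $\sigma\in A^\times$. Such varieties were studied by Ardila and Boocher [AB]. Let $D_\sigma\subset Y$ be the divisor $\sigma=0$. The complement of all the $D_\sigma$ is $\operatorname{Spec}O$. Scaling acts on $Y$, and so grades all the cohomology groups below, with $\deg\sigma=-1$.

For a splitting $A=B\oplus A'$, let $U_B\subset Y$ be the open set where all coordinates in $B$ are finite. The projections give an equivariant isomorphism
$$U_B\cong Y(A')\times\operatorname{Spec}\mathbb F[B].\tag{6}$$
Its inverse recovers the coordinate $\sigma+b$ by using the translation action of $\mathbb A^1$ on $\mathbb P^1$.

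**Lemma 6.1.** Let $i\ge1$ and $\mathcal T=\mathcal T_i(Y)$.

1. $H^m(Y,\mathcal T)=0$ for $m>0$.
2. Suppose that a section of $\mathcal T$ over $\operatorname{Spec}O$ extends over $Y\setminus\bigcup_{\sigma\ne\rho}D_\sigma$ for every $\rho$. Then it extends uniquely over $Y$.

*Proof.* Take $B=\langle\rho\rangle$ in (6). We see that $D_\rho\cong Y(A')$, and that the local equation $\rho$ of $D_\rho$ is a nonzerodivisor on $\mathcal T$. Hence sections of $\mathcal T$ are determined by their restrictions to $\operatorname{Spec}O$.

For an initial segment $\Sigma$ of the ordered set $A^\times$, put $W_\Sigma=Y\setminus\bigcup_{\sigma\in\Sigma}D_\sigma$. We show that $\mathcal T$ has no higher cohomology on any $W_\Sigma$. We use induction on $\dim A$ and descending induction on $\Sigma$. For $\Sigma=A^\times$, the scheme $W_\Sigma$ is affine.

Let $\Sigma=\{\sigma:\sigma<\rho\}$ with $\rho\in C_j$. Put $W=W_\Sigma$ and $A'=\langle e_l:l\ne j\rangle$. Let $W'\subset Y(A')$ be the open set belonging to the initial segment $A_{j-1}^\times$. By (3), the projection $\mathrm{pr}:Y\to Y(A')$ maps $W$ into $W'$, and it identifies $W\cap D_\rho$ with $W'$.

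Let $\iota:W\setminus D_\rho\to W$ be the inclusion, which is an affine morphism. By (6) there is an exact sequence of sheaves of abelian groups on $W$:
$$0\to\mathcal T\to\iota_*\iota^*\mathcal T\to\mathcal P\to0,\qquad \mathcal P=\bigoplus_{m\ge1}\rho^{-m}\,\mathcal T_i(W').$$
The last two sheaves have no higher cohomology, by the two inductions. A global section $\rho^{-m}w$ of $\mathcal P$ lifts to the section $\rho^{-m}\,\mathrm{pr}^*w$ over $W\setminus D_\rho$. So $\mathcal T$ has no higher cohomology on $W$. This proves part 1.

For part 2, suppose that the section has been extended over $W\setminus D_\rho$. By hypothesis, its image in $\mathcal P$ vanishes on $\operatorname{Spec}O(A')\subset W'$. The image is then zero, by the first paragraph applied to $A'$. So the section extends over $W$, and descending induction finishes the proof. ∎

### Step 3. The class $[x]$ extends over $Y$

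Fix $A=\langle\rho\rangle\oplus A'$. The open set $Y\setminus\bigcup_{\sigma\ne\rho}D_\sigma$ is the union of $\operatorname{Spec}O$ and $\operatorname{Spec}O_\rho$, where
$$O_\rho=\mathbb F[\rho,\ \sigma^{-1}:\sigma\ne0,\rho].$$
Consider the polynomial ring
$$P=\mathbb F[y_\rho^{-1},\ y_\sigma,\ d_\sigma:\sigma\in A'^\times].$$
It contains $R_\rho$ by Lemma 2.2, and $P[y_\rho]=R[y_\rho^{-1}]$. Since $\varepsilon(d_\sigma)=1/(\sigma(\sigma+\rho))$, the map $\varepsilon$ sends $P$ onto $O_\rho$.

The element $x$ lies in the kernel of this surjection. By Step 1, $dx\in\Omega_P\otimes O_\rho$ vanishes after inverting $\rho$. This module is free over a domain, so $dx=0$. Thus $x$ defines a class in $\mathcal T_1(O_\rho)$ that agrees with $[x]$ on the overlap.

By Lemma 6.1(2), $[x]$ extends to an element of degree $n$ in $H^0(Y,\mathcal T_1)$. It remains to show that this group vanishes in degrees $\ge2^k-1$.

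### Step 4. An estimate for Koszul algebras

Define $f(1)=1$, $f(2)=2$, $f(3)=3$, and $f(m+2)=2f(m)$ for $m\ge2$. This sequence is strictly increasing and superadditive. Indeed $f(a)+f(1)\le f(a+1)$, and for $a\ge b\ge2$,
$$f(a)+f(b)\le2f(a)=f(a+2)\le f(a+b).$$
Also $f(m)\ge m$ for all $m$, and $f(s+2)<2^s$ for $s\ge3$.

**Lemma 6.2.** Let $O'$ be a standard graded commutative Koszul $\mathbb F$-algebra. Then $V_m=H_{m-1}(\mathbb L_{O'}\otimes^{\mathbf L}\mathbb F)$ lies in degrees $\le f(m)$.

*Proof.* By the transitivity triangle, $V_m=H_m(V)$ for $V=\mathbb L_{\mathbb F/O'}$. Quillen's fundamental spectral sequence [Q, Theorem 6.3] converges from the groups $H_m(\mathbf L\mathrm{Sym}^dV)$ to $\operatorname{Tor}_m^{O'}(\mathbb F,\mathbb F)$. Its differentials preserve the internal degree, raise $d$, and lower $m$ by one.

So $V_m$ is filtered by subquotients of $\operatorname{Tor}_m^{O'}(\mathbb F,\mathbb F)$ and of the groups $H_{m-1}(\mathbf L\mathrm{Sym}^dV)$ with $d\ge2$. By Koszulness, the Tor group lies in degree $m\le f(m)$. We bound the other groups by induction on $m$.

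The complex $V$ is a direct sum of graded lines $\mathbb F[a]$, placed in homological degrees $a\ge1$. Its derived symmetric algebra is the tensor product of theirs. The décalage isomorphisms [I, I.4.3.2.1] give
$$\mathbf L\mathrm{Sym}^d(\mathbb F[1])=0\quad(d\ge2),\qquad H_b(\mathbf L\mathrm{Sym}^d\,\mathbb F[a])=0\quad(d\ge1,\ b<a+2d-2).$$
Hence only lines with $a\le m-1$ contribute to $H_{m-1}$. By induction, such a line has internal degree at most $f(a)$.

A nonzero tensor factor $H_b(\mathbf L\mathrm{Sym}^d\,\mathbb F[a])$ with $d\geq1$ has $d=1$ or $a\ge2$. So its internal degree is at most
$$d\,f(a)\le f(a+2d-2)\le f(b).$$
By superadditivity, $H_{m-1}(\mathbf L\mathrm{Sym}^dV)$ lies in degrees $\le f(m)$. ∎

### Step 5. Conclusion

By Lemma 6.1(1), the hypercohomology spectral sequence gives
$$H^0(Y,\mathcal T_1)\cong\mathbb H^{-1}(Y,\mathbb L_Y).$$

At each point of $Y$, the characters whose coordinates are finite, together with $0$, form a subspace $B\subset A$. This stratifies $Y$ by locally closed invariant sets $Y_B$. By the long exact sequences for cohomology with supports, it suffices to show that each group $\mathbb H^{-1}_{Y_B}(U_B,\mathbb L_Y)$ vanishes in degrees $\ge2^k-1$.

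Choose a complement $A'$ of $B$, and put $s=\dim A'$ and $O'=O(A')$. Under (6), $Y_B$ is the product of the vertex of $\operatorname{Spec}O'$ with $\operatorname{Spec}\mathbb F[B]$. On $\operatorname{Spec}O'\times\operatorname{Spec}\mathbb F[B]$, the complex $\mathbb L_Y$ is the sum of the pullback of $\mathbb L_{O'}$ and a free module. The free module has no local cohomology in negative cohomological degree. By excision,
$$\mathbb H^{-1}_{Y_B}(U_B,\mathbb L_Y)\cong\mathbb H^{-1}_{\mathfrak m}(\mathbb L_{O'})\otimes\mathbb F[B].$$
The factor $\mathbb F[B]$ lies in degrees $\le0$.

Represent $\mathbb L_{O'}$ by a minimal graded free complex. Its $i$-th term is $O'\otimes V_{i+1}$. Since $O'$ is Cohen–Macaulay of dimension $s$, the group $\mathbb H^{-1}_{\mathfrak m}(\mathbb L_{O'})$ is a subquotient of
$$H^s_{\mathfrak m}(O')\otimes V_{s+2}.$$

If $s\le1$ then $O'$ is a polynomial ring, and if $s=2$ it is a hypersurface ring. In both cases $V_{s+2}=0$. If $s\ge3$, Lemmas 5.1 and 6.2 place this group in degrees at most
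$$f(s+2)-1\le2^s-2\le2^k-2.$$

Hence $[x]=0$, that is, $x\in J^2$. This proves Proposition 5.3 and completes the proof of Theorem B. ∎

## References

- [AB] F. Ardila, A. Boocher, *The closure of a linear space in a product of lines*, J. Algebraic Combin. 43 (2016).
- [BMS] S. Basu, G. Mukherjee, S. Sarkar, *Some computations in equivariant cobordism in relation to Milnor manifolds*, arXiv:1310.6212.
- [CF] P. E. Conner, E. E. Floyd, *Differentiable Periodic Maps*, Springer, 1964.
- [CLL] B. Chen, H. Li, Z. Lü, *Homological description of equivariant geometric bordism*, arXiv:2508.11841.
- [CLT] B. Chen, Z. Lü, Q. Tan, *Equivariant bordism of 2-torus manifolds and unitary toric manifolds*, arXiv:2202.11290.
- [tD1] T. tom Dieck, *Fixpunkte vertauschbarer Involutionen*, Arch. Math. 21 (1970).
- [tD2] T. tom Dieck, *Characteristic numbers of G-manifolds. I*, Invent. Math. 13 (1971).
- [Ha] O. Haution, *Dimension of fixed loci of diagonalizable groups via algebraic cobordism*, arXiv:2602.17451.
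- [HS] M. Hausmann, S. Schwede, *The universal property of bordism of commuting involutions*, arXiv:2406.00404.
- [I] L. Illusie, *Complexe cotangent et déformations I*, Lecture Notes in Math. 239, Springer, 1971.
- [KS] C. Kosniowski, R. E. Stong, *$(\mathbb Z_2)^k$-actions and characteristic numbers*, Indiana Univ. Math. J. 28 (1979).
- [L] Z. Lü, *2-torus manifolds, cobordism and small covers*, Pacific J. Math. 241 (2009).
- [LCLS] H. Li, B. Chen, Z. Lü, Q. Shen, *Representation characterization of equivariant geometric bordism*, arXiv:2501.06565.
- [LT] Z. Lü, Q. Tan, *Small covers and the equivariant bordism classification of 2-torus manifolds*, arXiv:1008.2166.
- [MS] G. Mukherjee, P. Sankaran, *Elementary abelian 2-group actions on flag manifolds and applications*, Proc. Amer. Math. Soc. 126 (1998), 595–606.
- [PS] N. Proudfoot, D. Speyer, *A broken circuit ring*, Beiträge Algebra Geom. 47 (2006).
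- [Q] D. Quillen, *On the (co-)homology of commutative rings*, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970.
- [St] R. E. Stong, *Equivariant bordism and $(\mathbb Z_2)^k$ actions*, Duke Math. J. 37 (1970).
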